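\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thmi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Hb}{\overline{H}}

\title{Chow--K\"unneth decomposition for abelian fibrations over a curve
and for $4$-folds fibred by threefolds of Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective complex fourfold fibred over a curve by
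threefolds that are dominated by abelian varieties. With no assumption on
the singular fibres, we prove that $X$ has a self-dual Chow--K\"unneth
decomposition which satisfies the motivic Lefschetz conjecture and Murre's
conjecture (B). We also prove the standard conjectures for all fourfolds of
Kodaira dimension one whose Iitaka fibres are not of Calabi--Yau type. In
arbitrary dimension, we prove the motivic Lefschetz conjecture for suitable
models of one-parameter families of abelian varieties whose non-isotrivial
simple factors have dimension at most three. Removing this bound is
equivalent to the Hodge conjecture for abelian varieties.
\end{abstract}

\section*{Introduction}

Chow groups and cohomology groups have rational coefficients. Let $X$ be a
smooth projective complex variety of dimension $d$ with hyperplane class $L$.
The Lefschetz standard conjecture asks that the inverse of
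$L^{d-i}:H^i(X)\to H^{2d-i}(X)$ be algebraic for every $i<d$. Over $\C$ it
implies the other standard conjectures for $X$ \cite{Kleiman}. Murre
\cite{Murre1} formulated conjectures modulo rational equivalence, three of
which will concern us.\medskip

(A) The diagonal is a sum of orthogonal idempotents
$\pi_0,\dots,\pi_{2d}\in\CH^d(X\times X)$ lifting the K\"unneth projectors.

(B) $\pi_i$ acts as zero on $\CH^j(X)$ unless $j\le i\le 2j$.

(D) The kernel of $\pi_{2j}$ on $\CH^j(X)$ is the group of homologically
trivial cycles.\medskip

A Chow--K\"unneth decomposition as in (A) is \emph{self-dual} if
$\pi_{2d-i}={}^t\pi_i$. It satisfies the \emph{motivic Lefschetz conjecture}
if $L^{d-i}:(X,\pi_i)\to(X,\pi_{2d-i})(d-i)$ is an isomorphism of Chow
motives for all $i<d$.

Vial \cite{Vial} established all of these properties for varieties of
dimension $\le4$ that are fibred, over a base of dimension $\le 2$, by
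varieties with trivial Chow group of zero-cycles. The motive of such a
variety is built from motives of surfaces. Here the fibres will have Kodaira
dimension zero. The total space may then carry holomorphic $3$- and $4$-forms,
so that there is no reduction to surfaces, and its motive is not known to be
finite-dimensional in the sense of Kimura \cite{Kimura}.

By a \emph{fibration} $f:X\to C$ we mean a surjective morphism with connected
fibres from a smooth projective variety to a smooth projective curve. The
class $L$ is arbitrary, and the decompositions below may depend on it.

\begin{thmi}\label{T1}
Let $f:X\to C$ be a fibration with $\dim X=4$ whose geometric generic fibre is
rationally dominated by an abelian threefold. Then $X$ has a self-dual
Chow--K\"unneth decomposition which satisfies the motivic Lefschetz
conjecture, conjecture \textup{(B)}, and conjecture \textup{(D)} for $j\ne2$.
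In particular, the standard conjectures hold for $X$.
\end{thmi}

As in \cite{Vial}, the singular fibres are arbitrary. By the minimal model
program and Druel's decomposition theorem \cite{Druel}, a threefold of Kodaira
dimension zero is rationally dominated by an abelian threefold, or by the
product of a K3 surface and an elliptic curve, or else its minimal model has
a quasi-\'etale cover which is a possibly singular Calabi--Yau threefold. In
the last case we say that it is of \emph{Calabi--Yau type}; it then has
$h^{2,0}=0$.

\begin{thmi}\label{T2}
Let $f:X\to C$ be a fibration with $\dim X=4$ and very general fibre $F$.
\begin{enumerate}
\item Suppose that the geometric generic fibre is rationally dominated by the
product of a K3 surface and an elliptic curve. Then the standard conjectures
hold for $X$. If $X$ is not itself rationally dominated by the product of a K3
surface and two curves, then $X$ has a self-dual Chow--K\"unneth
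decomposition.
\item Suppose that $h^{2,0}(F)=0$ and that the monodromy-invariant classes in
$H^3(F)$ are supported on a divisor. Then the conclusions of
Theorem~\ref{T1} hold.
\end{enumerate}
Consequently, the standard conjectures hold for every smooth projective
fourfold of Kodaira dimension one whose Iitaka fibration has geometric generic
fibre not of Calabi--Yau type.
\end{thmi}

In higher dimension a condition on the singular fibres is unavoidable, since
one may blow up arbitrary subvarieties in them. We say that $f$ is of
\emph{abelian type} if the geometric generic fibre, and some
desingularization of each component of each closed fibre, have motives of
abelian type. Abelian schemes over $C$ are examples. So are K\"unnemann's
projective regular models of abelian varieties with semi-abelian reduction
\cite{Kunnemann}, whose fibre components are toric bundles over abelian
varieties.

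\begin{thmi}\label{T3}
Let $f:X\to C$ be a fibration of abelian type, of any dimension. Suppose that
its geometric generic fibre is an abelian variety whose non-isotrivial simple
factors have dimension $\le3$. Then $X$ has a self-dual Chow--K\"unneth
decomposition which satisfies the motivic Lefschetz conjecture.
\end{thmi}

\begin{thmi}\label{T4}
The Hodge conjecture holds for all complex abelian varieties if and only if the
total space of every fibration of abelian type has a self-dual
Chow--K\"unneth decomposition satisfying the motivic Lefschetz conjecture.
\end{thmi}

These results fall short of Murre's conjectures for all fourfolds of Kodaira
dimension one. We do not prove (D) in codimension two, nor the independence of
Murre's filtration from the choice of projectors. For fibres of Calabi--Yau
type we need the hypothesis on $H^3(F)$ in Theorem~\ref{T2}(2). The
generalised Hodge conjecture predicts it whenever the invariant classes have
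no component of type $(3,0)$, but we cannot prove it.

Let us compare with earlier work. Tankeev proved the Lefschetz standard
conjecture for threefolds not of general type \cite{Tankeev1}. In
\cite{Tankeev2} he proved it for fourfolds fibred by abelian threefolds,
except when the geometric generic fibre has an imaginary quadratic
endomorphism algebra. We treat that case by means of Markman's proof of the
Hodge conjecture for abelian fourfolds \cite{Markman}. The ``if'' part of
Theorem~\ref{T4} is due to Andr\'e \cite[\S6.3]{Andre}; see also
\cite{Abdulali}. All of these results concern homological equivalence. Modulo
rational equivalence, decompositions for certain modular families were
obtained by Gordon, Hanamura and Murre \cite{GHM}.

The proofs take place in the quotient of the category of Chow motives by the
motives of abelian type. In section~\ref{mod} we show that a decomposition in
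this quotient can be glued to the K\"unneth decomposition in cohomology. The
idea of using finite-dimensionality only for the boundary terms of a
construction appears in the work of Wildeshaus \cite{Wildeshaus}.
Sections~\ref{fixed} and~\ref{mono} deal with monodromy-invariant classes.
Theorems~\ref{T3} and~\ref{T4} are proved in section~\ref{abtype}, and
Theorems~\ref{T1} and~\ref{T2} in sections~\ref{four} and~\ref{end}.

\paragraph{Notations.} Motives are contravariant, as in \cite{Scholl}. We put
$K=\C(C)$ and write $X_\eta$ for the generic fibre and $F$ for a very general
fibre of $f$. The cohomology of a variety over $K$ means that of a very
general fibre of a model. A superscript $\pi$ denotes monodromy invariants.
For a surface $S$, the motive $t_2(S)$ is the transcendental part of $\h(S)$
\cite{KMP}. Its projector kills $\CH^1(S\times Z)$ for every smooth projective
variety $Z$.

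\section{Working modulo motives of abelian type}\label{mod}

A Chow motive is \emph{of abelian type} if it is a direct summand of a sum of
twists of motives of abelian varieties. For such motives, homologically
trivial endomorphisms are nilpotent \cite{Kimura}. Abelian varieties satisfy
the Lefschetz standard conjecture, and the homological motives of varieties
satisfying that conjecture generate a semisimple abelian category
\cite{Kleiman,Jannsen}. Hence a morphism between motives of abelian type is an
isomorphism as soon as it is bijective in cohomology.

Let $\A$ be the ideal of morphisms that factor through a motive of abelian
type. It is stable under transposition. We write $u\equiv v$ if $u-v\in\A$,
and we freely use images of idempotents in the pseudo-abelian envelope of the
quotient category. A cycle of codimension $\le1$ on a product $Z\times Z'$ lies
in $\A$, because a divisor class on $Z\times Z'$ is a sum of classes pulled back
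from the factors and from the product of the Albanese varieties.

\begin{lemma}\label{inv}
\textup{(1)} An endomorphism in $\A$ is algebraic over $\Q$. If it is
homologically trivial, it is nilpotent.

\textup{(2)} A morphism $u:M\to N$ which is invertible modulo $\A$ and
bijective in cohomology is an isomorphism.
\end{lemma}

\begin{proof}
(1) Write the endomorphism as $xy$, where $yx$ is an endomorphism of a motive of
abelian type. By the Cayley--Hamilton theorem in cohomology and by nilpotence,
$yx$ is algebraic, and therefore so is $xy$. If $xy$ is homologically trivial,
then so is $(yx)^2$, and both products are nilpotent.

(2) Choose $v$ with $vu=1-k$ and $k\in\A$. Let $e\in k\Q[k]$ be the spectral
projector of $k$ for the eigenvalue $1$. Since $e\in\A$, the motive $eM$ is of
abelian type. The restriction of $u$ to $M'=(1-e)M$ is split injective. Write
$N=M'\oplus N'$. Then $u$ is triangular, with diagonal entries
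$\mathrm{id}_{M'}$ and a morphism $u':eM\to N'$. As $u$ is invertible modulo
$\A$, the identity of $N'$ lies in $\A$, so $N'$ is of abelian type. Finally
$u'$ is bijective in cohomology, hence an isomorphism.
\end{proof}

Let $H^*_\ab(X)$ be the span of the images of all morphisms from motives of
abelian type to $\h(X)$, and put $\Hb^*(X)=H^*(X)/H^*_\ab(X)$. Morphisms in $\A$
act as zero on $\Hb^*$. The subspace $H^i_\ab(X)$ is all of $H^i(X)$ for $i\le1$
and for $i\ge2d-1$. For $i\le3$ it contains all classes supported on a divisor,
since these are Gysin images of classes of degree $\le1$.

Suppose that $X$ satisfies the Lefschetz standard conjecture. By
semisimplicity, its homological motive is the orthogonal sum of a motive of
abelian type, with cohomology $H^*_\ab(X)$, and a motive with no constituent of
abelian type. So $\Hb^*(X)$ satisfies Poincar\'e duality, and an endomorphism
of $\h(X)$ acting as zero on $\Hb^*(X)$ is homologically equivalent to an element
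of $\A$.

\begin{proposition}\label{glue}
Suppose that $X$ satisfies the Lefschetz standard conjecture. Let
$p_0,\dots,p_{2d}$ be orthogonal idempotents in $\End(\h(X))/\A$ with sum $1$
and with ${}^tp_i=p_{2d-i}$, such that $p_i$ projects $\Hb^*(X)$ onto
$\Hb^i(X)$. Then the $p_i$ lift to a self-dual Chow--K\"unneth decomposition.
If $L^{d-i}:(X,p_i)\to(X,p_{2d-i})(d-i)$ is invertible modulo $\A$ for all
$i<d$, this decomposition satisfies the motivic Lefschetz conjecture.
\end{proposition}

\begin{proof}
Let $R=\End(\h(X))$ and let $I$ be the ideal of homologically trivial elements.
The K\"unneth projectors belong to $R/I$ and, by the preceding remarks, agree
with the $p_i$ in $R/(I+\A)$. Since
\[
R/(I\cap\A)=R/I\times_{R/(I+\A)}R/\A,
\]
we get a self-dual family of orthogonal idempotents $\bar\pi_i$ in
$R/(I\cap\A)$ with sum $1$. Lift $\sum(i-d)\bar\pi_i$ to an element $h\in R$
with ${}^th=-h$. By Lemma~\ref{inv}(1), the product $\prod_{j=-d}^d(h-j)$ is
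nilpotent. Let $\pi_i\in\Q[h]$ be the spectral projector for the eigenvalue
$i-d$. The $\pi_i$ form a self-dual Chow--K\"unneth decomposition lifting the
$p_i$. The last assertion follows from Lemma~\ref{inv}(2) and the hard
Lefschetz theorem.
\end{proof}

To check the hypothesis we use a variant of a criterion of Kleiman
\cite{Kleiman} and Charles \cite{Charles}. For $Z$ smooth projective of
dimension $m$, call $H^j(Z)$ \emph{algebraically polarized} if some
correspondence $s:H^{2m-j}(Z)\to H^j(Z)$ makes $\int x\cup s(y)$ a polarization.
This holds if $Z$ satisfies the Lefschetz standard conjecture, for instance if
$Z$ is a surface or an abelian variety. It also holds if $j=m=3$, because the
projector of $H^3(Z)$ onto $LH^1(Z)$ is algebraic. Call $H^i(X)$ \emph{good} if
it is spanned by images of algebraically polarized groups under
correspondences.

\begin{lemma}\label{good}
If $H^i(X)$ is good for all $i<d$, then $X$ satisfies the Lefschetz standard
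conjecture. In particular, this conjecture passes from a fourfold to every
fourfold that it rationally dominates.
\end{lemma}

\begin{proof}
We construct algebraic inverses $\Lambda_i$ of $L^{d-i}$ by induction on $i$.
The operator $1-L\Lambda_{i-2}L^{d-i+1}$ projects $H^i(X)$ onto its primitive
part $P^i$. So there are algebraic maps $\gamma_k:H^{j_k}(Z_k)\to P^i$, with
algebraically polarized sources, whose images span $P^i$. Put
$\theta=\sum\pm\gamma_k\,s_k\,{}^t\gamma_k$, with signs chosen so that the
associated form on $H^{2d-i}(X)$ is a sum of pull-backs of polarizations. Its
kernel is $\bigcap\ker{}^t\gamma_k=L^{d-i+1}H^{i-2}(X)$. Thus
$\theta'=\theta+L\Lambda_{i-2}L$ maps $H^{2d-i}(X)$ bijectively onto $H^i(X)$.
The inverse of the automorphism $\theta'L^{d-i}$ of $H^i(X)$ is a polynomial in
it, which gives $\Lambda_i$.

If $X'\dashrightarrow X$ is a dominant map of fourfolds, then $H^i(X)$ is
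spanned by the image of $H^i(X')$ and by classes supported on divisors. This
proves the last assertion.
\end{proof}

\section{The fixed part of a fibration over a curve}\label{fixed}

Let $Z$ and $Z'$ be smooth projective varieties over $\C$ mapping onto $C$. A
correspondence between their generic fibres extends to a cycle on
$Z\times_CZ'$. The extension is unique up to \emph{vertical} cycles, that is,
cycles supported on products of components of closed fibres. Composition of
such relative correspondences is compatible with restriction to the generic
fibre and with push-forward to $Z\times Z'$ \cite{CH}.

Let $H^i(X)^0$ be the kernel of $H^i(X)\to H^i(F)$. Call a cohomology class
vertical if it is a sum of Gysin images from desingularized components of
closed fibres.

\begin{lemma}\label{leray}
Let $j:U\hookrightarrow C$ be a dense affine open subset over which $f$ is
smooth. The quotient of $H^i(X)^0$ by the vertical classes is
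$H^1(C,j_*j^*R^{i-1}f_*\Q)$, compatibly with relative correspondences. If
finitely many relative correspondences to $X$ have images spanning
$H^{i-1}(F)$, then $H^i(X)^0$ is contained in the span of their images and of
the vertical classes.
\end{lemma}

\begin{proof}
The first assertion follows from the decomposition theorem over a curve
\cite{Zucker,BBD}. For the second, shrink $U$ so that the correspondences
induce a surjection of local systems. It splits, by Deligne's semisimplicity
theorem \cite{Deligne}, and therefore stays surjective after applying
$H^1(C,j_*-)$.
\end{proof}

\begin{definition}
The fixed part of $f$ is \emph{abelian in degree $i$} if
$H^i(X)=H^i_\ab(X)+H^i(X)^0$.
\end{definition}

\begin{lemma}\label{spread}
Suppose that there is an abelian variety $B$ with the following property. For
very general $t\in C$, every class in $H^i(X_t)^\pi$ is a sum of images of
classes on $B$ under correspondences and, when $i\le3$, of classes supported on
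a divisor. Then the fixed part is abelian in degree $i$.
\end{lemma}

\begin{proof}
Relative Hilbert schemes have countably many components. So, after a finite
base change $C'\to C$, the correspondences and the divisors spread out on a
smooth projective model $X'\to X$ of $X\times_CC'$. Let $D$ be a
desingularization of the resulting divisor. Over an open subset of $C'$ we get a
morphism of local systems to $H^i(X_t)$ whose image contains $H^i(X_t)^\pi$. Its
source is a sum of copies of $H^*(B)$ and of $H^{i-2}(D_t)$. By semisimplicity,
an invariant class lifts to an invariant class in the source. By the global
invariant cycle theorem \cite{Deligne}, the lift comes from $H^*(B)$ and
$H^{i-2}(D)$. Hence every class in $H^i(F)^\pi$ is the restriction of a class
in $H^i_\ab(X')$. We conclude by pushing forward to $X$.
\end{proof}

\section{Invariant classes for abelian varieties and K3 surfaces}\label{mono}

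We use the theorem of Markman \cite{Markman} that every Hodge class on a complex
abelian fourfold is algebraic. The treatment of invariants of degree two below
follows \cite[\S4.4]{Deligne}.

\begin{proposition}\label{abmono}
Let $A_t$ be a family of abelian varieties over a smooth curve. Suppose that the
non-isotrivial simple factors of its geometric generic fibre have dimension
$\le3$. Then there is an abelian variety $B$ such that, for very general $t$,
the space $H^*(A_t)^\pi$ is contained in the span of images of $H^*(B)$ under
correspondences.
\end{proposition}

\begin{proof}
After a finite base change and an isogeny, $A_t=A_0\times\prod_{k\ge 1} A_{k,t}$
with $A_0$ constant and each $A_{k,t}$ simple and non-isotrivial. We may also
assume that the algebraic monodromy group $G$ is connected. Its image in
$\mathrm{GL}(H^1(A_{k,t}))$ is a non-trivial normal subgroup of the derived
Hodge group \cite{Andre92}. By \cite[\S2]{MZ}, the Hodge group of a simple
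abelian variety of dimension $\le 3$ which is not of CM type is one of the
following:
\begin{itemize}
\item $\mathrm{Sp}_4$ or $\mathrm{Sp}_6$;
\item the Weil restriction of $\mathrm{SL}_2$ from a totally real field of
degree $\le3$;
\item the norm-one group of an indefinite quaternion algebra over $\Q$;
\item a unitary group of signature $(2,1)$ for an imaginary quadratic field.
\end{itemize}
The derived groups are almost $\Q$-simple, so $G$ maps onto each of them. Hence
every irreducible summand $W$ of $H^1(A_{k,t},\C)$ is the standard representation
of $\mathrm{SL}_2$, $\mathrm{Sp}_4$, $\mathrm{Sp}_6$ or $\mathrm{SL}_3$, or its
dual. Both Hodge types $(1,0)$ and $(0,1)$ occur in $W$.

The space $\Hom_G(H^1(A_{k,t}),H^1(A_{l,t}))$ is a Hodge structure. A non-zero
element of type $(p,-p)$ is injective on some $W$. Since both Hodge types occur
in $W$, this forces $p=0$. So all such homomorphisms come from homomorphisms of
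abelian varieties, and the invariant tensors of degree two are algebraic.

For a factor of unitary type, write $H^1(A_{k,t},\C)=W\oplus W^\vee$. Then
$\bigwedge^3W\oplus\bigwedge^3W^\vee$ underlies a constant rational Hodge
structure of type $(2,1),(1,2)$. It is therefore isomorphic to $H^1(E_k)(-1)$
for an elliptic curve $E_k$ independent of $t$. The isomorphism is a Hodge class
on the abelian fourfold $E_k\times A_{k,t}$, and is algebraic by Markman's
theorem.

By the first fundamental theorem of invariant theory, the tensor invariants of
$G$ are generated by $H^1(A_0)$, by the invariants of degree two, and by
determinants on triples of isomorphic summands of type $\mathrm{SL}_3$.
Isomorphisms between summands are complex linear combinations of homomorphisms
of abelian varieties. So these determinants are complex linear combinations of
algebraic images of the groups $H^1(E_k)$. A sufficiently large power $B$ of
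$A_0\times\prod E_k$ has the required property.
\end{proof}

\begin{proposition}\label{k3mono}
Let $f:X\to C$ be a fibration with $\dim X=4$.
\begin{enumerate}
\item If $X_{\bar K}$ is rationally dominated by an abelian threefold, the fixed
part is abelian in degrees $2$ and $3$.
\item If $X_{\bar K}$ is rationally dominated by the product of a K3 surface and
an elliptic curve, then either the fixed part is abelian in degree $3$, or $X$ is
rationally dominated by the product of a K3 surface and two curves.
\end{enumerate}
\end{proposition}

\begin{proof}
After a finite base change, the dominating threefolds form a family $Z_t$.
Modulo classes supported on divisors, an invariant class on $X_t$ is the image of
an invariant class on $Z_t$. So (1) follows from Proposition~\ref{abmono} and
Lemma~\ref{spread}.

In (2) we have $Z_t=S_t\times E_t$. Let $T_t\subset H^2(S_t)$ be the
transcendental part for very general $t$; it is an irreducible Hodge structure.
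The classes in $\NS(S_t)\otimes H^1(E_t)$ are supported on divisors, so only
$(T_t\otimes H^1(E_t))^\pi$ matters. Suppose that this space is non-zero.

If $E_t$ is isotrivial, we may assume it constant. Then $T_t^\pi\ne0$, so
$T_t^\pi=T_t$. By the Torelli theorem $S_t$ is isotrivial as well, and $X$ is
dominated by a product as in the statement.

Otherwise $H^1(E_t)$ is an absolutely irreducible local system. The Hodge
structure $W=\Hom(H^1(E_t),T_t)^\pi$ has weight one, and evaluation is an
isomorphism
\[
H^1(E_t)\otimes W\xrightarrow{\ \sim\ }T_t .
\]
The Hodge numbers of $T_t$ force $W=H^1(E_0)$ for an elliptic curve $E_0$. For
very general $t$, the endomorphism field of $T_t$ is $\Q$ or imaginary
quadratic, so its polarization is unique up to a positive rational factor.
Replacing $E_0$ by an isogenous curve changes this factor by any prescribed
square class. So a rational multiple of the evaluation map is a Hodge isometry
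from the transcendental part of the Kummer surface of $E_t\times E_0$ onto
$T_t$. Such an isometry is algebraic \cite{Mukai,Buskin}. The invariants in
$T_t\otimes H^1(E_t)$ are thus the image of $H^1(E_0)$ under a correspondence,
and Lemma~\ref{spread} applies.
\end{proof}

\section{Fibrations of abelian type}\label{abtype}

Suppose that $\h(X_{\bar K})$ is of abelian type. Finite-dimensionality and the
standard conjectures descend from $\bar K$ to $K$. So homologically trivial
endomorphisms of $\h(X_\eta)$ are nilpotent, and its homological motive is
semisimple. Lifting idempotents as in the proof of Proposition~\ref{glue}, we
see that $X_\eta$ has a self-dual Chow--K\"unneth decomposition over $K$
satisfying the motivic Lefschetz conjecture.

\begin{theorem}\label{general}
Let $f:X\to C$ be a fibration of abelian type whose fixed part is abelian in all
degrees. Then $X$ has a self-dual Chow--K\"unneth decomposition which satisfies
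the motivic Lefschetz conjecture.
\end{theorem}

\begin{proof}
All vertical correspondences lie in $\A$. Extension from the generic fibre
therefore defines a map $\rho$ from self-correspondences of $X_\eta$, of any
degree, to self-correspondences of $X$ modulo $\A$. It respects composition and
transposition, and it sends $L$ to $L$.

Let $q_0,\dots,q_{2d-2}$ be a decomposition of $X_\eta$ as above. Put
$p_i=\rho(q_{i-1})$ and $p_0=p_{2d}=0$. Then ${}^tp_i=p_{2d-i}$, and
$L^{d-i}:(X,p_i)\to(X,p_{2d-i})(d-i)$ is invertible modulo $\A$. Vertical classes
lie in $H^*_\ab(X)$, and the fixed part is abelian. So by Lemma~\ref{leray} the
group $\Hb^i(X)$ is a quotient of $H^1(C,j_*j^*R^{i-1}f_*\Q)$. It follows that
$p_i$ projects $\Hb^*(X)$ onto $\Hb^i(X)$.

In order to apply Proposition~\ref{glue}, we show by induction that $H^i(X)$ is
good for $i<d$. Let $Z$ be a smooth linear section of dimension $i$. By the
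induction hypothesis, weak Lefschetz and Lemma~\ref{good}, it satisfies the
Lefschetz standard conjecture. Since $H^i(Z)$ surjects onto $H^{2d-i}(X)$, the
latter is good. An inverse of $L^{d-i}$ modulo $\A$ maps $H^{2d-i}(X)$ onto
$\Hb^i(X)$, so $H^i(X)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Combine Proposition~\ref{abmono}, Lemma~\ref{spread} and Theorem~\ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Assume the Hodge conjecture for abelian varieties, and fix a smooth fibre $X_s$.
Projection to the invariants followed by parallel transport is a morphism of
Hodge structures from $H^i(X_s)$ onto $H^i(X_t)^\pi$. It is algebraic, because both
fibres have motives of abelian type. So Lemma~\ref{spread} and
Theorem~\ref{general} apply. Conversely, the Lefschetz standard conjecture for all
abelian schemes over smooth projective curves implies the Hodge conjecture for
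abelian varieties \cite[\S6.3]{Andre}.
\end{proof}

\section{Self-dual Chow--K\"unneth decompositions for fourfolds}\label{four}

Now $\dim X=4$ and the singular fibres are arbitrary. Vertical
self-correspondences of $X$ need no longer lie in $\A$. We shall instead perform
all computations on an auxiliary surface and an auxiliary threefold, where the
relevant vertical cycles do lie in $\A$.

\begin{definition}
A \emph{transcendental datum} for $X_\eta$ consists of a smooth projective surface
$S$ over $K$, a direct summand $V$ of $t_2(S)$, and a morphism
$\beta:V\to\h(X_\eta)$, such that $H^2(F)=\operatorname{im}\beta\oplus\NS(F)$ and
${}^t\beta\circ L\circ\beta:V\to V^\vee(-2)$ is an isomorphism. The datum is
\emph{constant} if $S=S_{0,K}$ and $V=t_2(S_0)_K$ for a complex surface $S_0$.
\end{definition}

\begin{theorem}\label{criterion}
Suppose that $X_\eta$ has a transcendental datum and that the fixed part is
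abelian in degree $3$.
\begin{enumerate}
\item If the fixed part is abelian in degree $2$, then $X$ has a self-dual
Chow--K\"unneth decomposition satisfying the motivic Lefschetz conjecture.
\item If the datum is constant, then $X$ has a self-dual Chow--K\"unneth
decomposition and satisfies the Lefschetz standard conjecture.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Spreading out}

By \cite{Murre,Scholl}, there are a curve $\Gamma$ over $K$, a summand $V_1$ of
$\h(\Gamma)$ and a morphism $\alpha:V_1\to\h(X_\eta)$ with image $H^1(F)$, such that
${}^t\alpha\circ L^2\circ\alpha$ is an isomorphism. Choose smooth projective
models $\Sigma\to C$ of $\Gamma$ and $Y\to C$ of $S$. If the datum is constant, take
$Y=S_0\times C$.

A vertical correspondence between $\Sigma$ and any variety factors through curves,
so it lies in $\A$. A vertical cycle of dimension $\ge3$ on $Y\times_CY$, or of
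dimension $4$ on $Y\times_CX$, comes from cycles of codimension $\le1$ on products of
desingularized fibre components. It therefore lies in $\A$ too. Hence, modulo
$\A$, the projectors onto $V_1$ and $V$ extend to idempotents. They define summands
$M$ of $\h(\Sigma)$ and $P$ of $\h(Y)$, and $\alpha,\beta$ extend to morphisms
\[
a:M\to\h(X),\qquad b:P\to\h(X).
\]
For morphisms $u,v$ with target $\h(X)$, put $\langle u,v\rangle={}^tu\circ v$.

\begin{lemma}\label{gram}
Modulo $\A$, the morphisms $\langle a,L^2a\rangle$ and $\langle b,Lb\rangle$ are
invertible, and
\[
\langle a,a\rangle\equiv0,\quad\langle a,La\rangle\equiv0,\quad
\langle a,b\rangle\equiv0,\quad\langle a,Lb\rangle\equiv0,\quad
\langle b,b\rangle\equiv0 .
\]
\end{lemma}

\begin{proof}
For invertibility, extend the inverses from the generic fibre. The errors are
vertical cycles on $\Sigma\times_C\Sigma$ and three-dimensional vertical cycles on
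$Y\times_CY$. The first three pairings in the display are cycles of codimension
$\le1$ on $\Sigma\times\Sigma$ or $\Sigma\times Y$. The last two restrict to
divisors on $\Gamma\times S$ and $S\times S$, which vanish because $V$ is a summand of
$t_2(S)$. So they are vertical, the last one being of dimension $4$, and they lie
in $\A$.
\end{proof}

\subsection{The Lefschetz standard conjecture}

The space $H^1(F)$ is the image of $\alpha$. The space $H^2(F)$ is spanned by the
image of $\beta$ and by components of horizontal divisors. Lemma~\ref{leray} and
the hypothesis in degree $3$ therefore give
\begin{equation}\label{e3}
\Hb^3(X)=b\,\Hb^3(P).
\end{equation}
In the same way,
\begin{equation}\label{e2}
\Hb^2(X)=a\,\Hb^2(M)\ \text{ in case (1)},\qquad
\Hb^2(X)=a\,\Hb^2(M)+b\,\Hb^2(P)\ \text{ in case (2)}.
\end{equation}
In case (2) we use that $P=t_2(S_0)\otimes\h(C)$, so that $b$ accounts for the
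invariant classes in $\operatorname{im}\beta$, while invariant classes in $\NS(F)$
come from divisors on $X$. The sources in \eqref{e3} and \eqref{e2} are
$H^3(Y)$, $H^2(\Sigma)$ and $H^2(S_0)$, which are algebraically polarized. By
Lemma~\ref{good}, $X$ satisfies the Lefschetz standard conjecture. In particular
$\Hb^*(X)$ satisfies Poincar\'e duality.

\subsection{Orthogonalising the projectors}

We work modulo $\A$. The following step plays the role of the Gram--Schmidt
process of \cite{Vial}. Suppose that $\langle u,u\rangle=0$ and that
$\langle u,v\rangle$ is invertible. Put
\[
v'=v-\tfrac12\,u\,\langle v,u\rangle^{-1}\langle v,v\rangle,\qquad
e=u\,\langle v',u\rangle^{-1}\,{}^tv'.
\]
Then $\langle v',v'\rangle=0$, and $e$ and ${}^te$ are orthogonal idempotents whose
images are those of $u$ and $v'$. If $\langle u,w\rangle=0$, then
$(1-e-{}^te)w=w-ew$ differs from $w$ by a morphism that factors through $u$.

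Apply this to $(u,v)=(a,L^2a)$ to get an idempotent $e$. By Lemma~\ref{gram}, the
morphisms $b'=(1-e)b$ and $b''=(1-e)Lb$ land in the image of $1-e-{}^te$, and
\begin{equation}\label{same}
\langle b',b'\rangle=0,\qquad
\langle b',b''\rangle=\langle b',Lb'\rangle=\langle b,Lb\rangle .
\end{equation}
Apply the construction again to $(b',b'')$ to get an idempotent $e'$. We obtain
an orthogonal decomposition
\[
1=e+e'+r+{}^te'+{}^te,\qquad {}^tr=r,
\]
in which the images of $e$, $e'$, ${}^te'$, ${}^te$ are isomorphic to $M$, $P$,
$P(-1)$, $M(-2)$ respectively. The space $\Hb^*(M)$ is concentrated in degree $2$,
and $\Hb^*(P)$ in degrees $2$, $3$ and $4$.

\subsection{End of the proof}

In case (1), equations \eqref{e3} and \eqref{e2} say that $e$ is the identity on
$\Hb^2(X)$ and that $e'$ is the identity on $\Hb^3(X)$. By duality, ${}^te$ and
${}^te'$ are the identity on $\Hb^6(X)$ and $\Hb^5(X)$ respectively. Hence
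$\Hb^2(P)=0$ and $\Hb^4(P)=\Hb^6(P(-1))=0$. So the idempotents
\[
p_2=e,\quad p_3=e',\quad p_4=r,\quad p_5={}^te',\quad p_6={}^te,
\]
with all other $p_i$ zero, act on $\Hb^*(X)$ as the K\"unneth projectors. The two
Lefschetz morphisms are $\langle a,L^2a\rangle$ and $\langle b',Lb'\rangle$. They are
invertible by Lemma~\ref{gram} and \eqref{same}, and Proposition~\ref{glue} applies.

In case (2), a Chow--K\"unneth decomposition of $C$ splits
$P=t_2(S_0)\otimes\h(C)$. This gives $e'=e'_2+e'_3+e'_4$, where $e'_i$ acts on
$\Hb^*(X)$ in degree $i$ only. Put
\[
p_2=e+e'_2,\quad p_3=e'_3,\quad p_4=r+e'_4+{}^te'_4,\quad
p_5={}^tp_3,\quad p_6={}^tp_2 .
\]
By \eqref{e3}, \eqref{e2} and duality, these act on $\Hb^*(X)$ as the K\"unneth
projectors. The first part of Proposition~\ref{glue} completes the proof of
Theorem~\ref{criterion}.\qed

\section{Transcendental data and Murre's conjectures}\label{end}

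\begin{lemma}\label{dataab}
If $X_{\bar K}$ is rationally dominated by an abelian threefold, then $X_\eta$ has
a transcendental datum.
\end{lemma}

\begin{proof}
The dominant map is resolved by blowing up points and smooth curves, so
$\h(X_{\bar K})$ is of abelian type. As in section~\ref{abtype}, the transcendental
part of $H^2(F)$ is the realization of a summand
$\beta:V\hookrightarrow\h(X_\eta)$. Let $S$ be a smooth hyperplane section of
$X_\eta$, and let $\sigma:V\to t_2(S)$ be restriction followed by projection. By the
Hodge--Riemann relations, both ${}^t\beta L\beta$ and ${}^t\sigma\sigma$ are bijective
in cohomology. By semisimplicity and nilpotence they are isomorphisms. In
particular $\sigma$ makes $V$ a summand of $t_2(S)$.
\end{proof}

\begin{lemma}\label{datak3}
Suppose that $X_{\bar K}$ is rationally dominated by the product of a K3 surface
$S_1$ and an elliptic curve $E$. Then $X_\eta$ has a transcendental datum.
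Moreover, either the fixed part is abelian in degree $2$, or the datum can be
chosen constant.
\end{lemma}

\begin{proof}
We have $h^{2,0}(F)\le1$. If $h^{2,0}(F)=0$, take $V=0$ and use
Lemma~\ref{spread}. Otherwise let $\omega\ne0$ be a regular $2$-form on $X_\eta$. The
general leaves of its kernel are images of the curves $\{s\}\times E$. So the field
$\{u\in K(X_\eta):du\wedge\omega=0\}$ has transcendence degree two over $K$, and it
defines a dominant map $g:X_\eta\dashrightarrow S$ to a smooth projective surface.
Since $\omega$ is closed, it is the pull-back of a rational $2$-form on $S$, which
must be regular. The surface $S_{\bar K}$ is dominated by $S_1$ and has $p_g>0$. So we
may take $S$ to be a K3 surface.

Let $\beta$ be the restriction of $g^*$ to $t_2(S)$. Its image is the transcendental
part of $H^2(F)$. For a general hyperplane section $H$ of $X_\eta$, the map $g|_H$ is
dominant, of some degree $m$. As $t_2$ is a birational invariant, on $t_2(S)$ we have
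\[
{}^t\beta\circ L\circ\beta=(g|_H)_*(g|_H)^*=m\cdot\mathrm{id}.
\]
This gives a transcendental datum.

The Hodge structure $\operatorname{im}\beta$ is irreducible. If it has no monodromy
invariants, the fixed part is abelian in degree $2$ by Lemma~\ref{spread}. Otherwise
all of it is invariant. By the Torelli theorem, $S$ is then a twisted form of a complex
K3 surface $S'$, twisted through a finite group $G\subset\operatorname{Aut}(S')$ that
fixes the $2$-form. Let $S_0$ be a desingularization of $S'/G$. The argument of the
previous paragraph, applied to $X_\eta\dashrightarrow S_{0,K}$, gives a constant datum.
\end{proof}

\begin{proposition}\label{murre}
A Chow--K\"unneth decomposition of a fourfold which satisfies the motivic Lefschetz
conjecture satisfies \textup{(B)}, and \textup{(D)} for $j\ne2$.
\end{proposition}

\begin{proof}
Write $\h^i=(X,\pi_i)$. For $i\le3$, the isomorphism $L^{4-i}$ factors through a linear
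section of dimension $i$. So $\CH^j(\h^i)=0$ for $j>i$. Next,
$\CH^j(\h^{8-i})\cong\CH^{j-4+i}(\h^i)$ compatibly with cycle classes. This reduces the
remaining assertions to $j\le1$. These hold for every Chow--K\"unneth decomposition,
since a correspondence acting as zero on $H^1(X)$ acts as zero on
$\operatorname{Pic}^0(X)\otimes\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{k3mono}(1) and Lemma~\ref{dataab}, the hypotheses of
Theorem~\ref{criterion}(1) are satisfied. We conclude with Proposition~\ref{murre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In (1), if $X$ is dominated by the product of a K3 surface and two curves, the standard
conjectures follow from Lemma~\ref{good}. If it is not, apply
Proposition~\ref{k3mono}(2), Lemma~\ref{datak3} and Theorem~\ref{criterion}. In (2), the
motive $V=0$ is a transcendental datum, and the fixed part is abelian in degrees $2$ and
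$3$ by Lemma~\ref{spread}. So Theorem~\ref{criterion}(1) and Proposition~\ref{murre}
apply.

Finally, a fourfold of Kodaira dimension one has a smooth birational model on which the
Iitaka map is a fibration over a curve, with fibres of Kodaira dimension zero. If these are
not of Calabi--Yau type, Theorem~\ref{T1} or part (1) applies to that model. By
Lemma~\ref{good}, the standard conjectures then hold for every smooth projective model.
\end{proof}

\end{document}
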